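# Halving the Giulietti–Korchmáros bound for wild inertia groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $X$ be a curve of genus $g\ge2$ in characteristic $p>0$, and let $S$ be the wild inertia group of a point that is moved by $\operatorname{Aut}(X)$. Giulietti and Korchmáros classified the curves with $|S|>\frac{p}{p-1}g$. For odd $p$, Tafazolian recently treated equality and a window of bounded width beyond it. We give the classification for $|S|>\frac{p}{2(p-1)}g$, in every characteristic and for every $p$-rank. In particular, we obtain explicit equations for all such curves with $|S|>g$, and we show that the case left open by Tafazolian does not occur.

## 1. Introduction

Throughout, $k$ is algebraically closed of characteristic $p>0$. Curves are smooth, projective and connected, and an equation stands for its smooth model. Let $X$ have genus $g\ge2$, and let $P\in X$ be a point **not fixed by** $\operatorname{Aut}(X)$. Let $S$ be the unique Sylow $p$-subgroup of the stabilizer of $P$, and put
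$$q=|S|,\qquad m=\tfrac{p-1}{p}\,q .$$
The *classical* curves are $y^2=x^n-x$ (with $p$ odd and $n$ a power of $p$) and the Hermitian, Suzuki and Ree curves. They have $p$-rank zero.

### Previous results

Giulietti and Korchmáros [GK] proved that $X$ is classical if $g<m$. For odd $p$, and assuming that $\operatorname{Aut}(X)$ fixes no point, Tafazolian [T1] settled the following cases:

- $g=m$, which is his main theorem;
- $g<q$, when the $p$-rank is zero;
- $g\le m+p-1$, when $q>p$;
- $g<m+\frac{p^2-1}{2}$, when $q\ge p^3$, except that the existence of a curve with $g=m+\frac{p(p-1)}2$ was left open.

For odd $p$, he also classified the curves of $p$-rank zero with a group of order greater than $24g(g-1)$ fixing no point [T2]. In positive $p$-rank, [GKT] and [T3] bound the order of the automorphism group.

### The new results

We treat the whole range $g<2m$. The statement involves six *basic actions* of a group $M\rtimes U$ on a curve $Y$, with $|U|=\ell$ and $|M|=\ell+1$.

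| $p$ | $\ell$ | $Y$ | $M$ | $U$ | $\xi$ |
|---|---|---|---|---|---|
| 2 | 2 | $\mathbb P^1$ | $\langle x\mapsto\zeta_3x\rangle$ | $\langle x\mapsto 1/x\rangle$ | $1/(x^3+1)$ |
| 3 | 3 | $\mathbb P^1$ | $C_2^2\lhd \mathrm{PSL}_2(3)$ | $\langle x\mapsto x+1\rangle$ | $x+1/(x^3-x)$ |
| 2 | 2, 4, 8 | $y^2+y=x^3$ | $\ker\varphi$ | $C_2,\ C_4,\ Q_8$ | $x\circ\varphi$ |
| 3 | 3 | $y^2=x^3-x$ | $Y[2]$ | $C_3$ | $y\circ[2]$ |

In the last two rows, $U$ fixes the origin and $M$ acts by translations. The map $\varphi$ is an endomorphism of degree $\ell+1$ with $U$-stable kernel. Examples are $1-\omega$, $2+i$ and $3$, where $\omega$ and $i$ are automorphisms of orders $3$ and $4$.

In each row, $Y\to Y/MU\cong\mathbb P^1$ has one wild branch point, which we call $\infty$, and its inertia groups are conjugate to $U$. The $M$-invariant function $\xi$ is used in Corollary 2.

**Theorem 1.** *Let $p$ be any prime. If*
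$$q>\frac{p}{2(p-1)}\,g,$$
*then one of the following holds.*

**(a)** *$X$ is classical.*

**(b)** *$X$ is $x^d=y^q-y$, with $d\in\{3,4\}$ and $d\mid q+1$. Here $g=(d-1)(q-1)/2$.*

**(c)** *$p$ is odd, $q=n^3$ with $3\mid n+1$, and $X$ is given by $v^n+v=u^{n+1}$, $x^3=u^{n^2}-u$. Here $g=q-1+\frac32n(n-1)$.*

**(d)** *$X/S$ is a projective line with coordinate $x$. The cover $X\to X/S$ is totally ramified over $0$ and $\infty$ and unramified elsewhere, and $x\mapsto1/x$ lifts to $X$.*

**(e)** *$k(X)=k(Y)k(X_0)$, where $(Y,M,U)$ is a basic action and $X_0\to Y/MU$ is a Galois cover of degree $q>\ell$ that is unramified outside $\infty$ and factors through $Y/M$. Here $g=(\ell+1)g(X_0)+q-\ell$ if $Y$ is rational, and $g=(\ell+1)g(X_0)-\ell$ if $Y$ is elliptic.*

**(f)** *$q=g=p\in\{3,5,7\}$ and $k(X)=k\big(x,\sqrt{f(x+i)}:i\in\mathbb F_p\big)$, where*
$$f=\begin{cases}(x^2-c)((x+1)^2-c),\ \ c\ne0,1,&p=3,\\ x(x+1),&p=5,\\ x(x-1)(x-2)(x-4),&p=7.\end{cases}$$

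*Conversely, for $q$ a power of $p$, every curve in (b)–(f) has a group of automorphisms of order $q$ fixing a point that $\operatorname{Aut}(X)$ moves.*

For odd $p$, Proposition 10 parametrizes type (d) by local data. When $q>g$, every type has explicit equations. Write $\wp(z)=z^p-z$.

**Corollary 2.** *Suppose that $q>g$, or that $p$ is odd and $q=g$. If $X$ is not classical, it is one of the following curves, all of which occur.*

1. *The curve $x^3=y^q-y$ with $3\mid q+1$, of genus $q-1$ and $p$-rank zero.*
2. *An ordinary curve of genus $q-1$ with function field $k(x,\wp^{-1}V)$. Here $V$ is an additive group of order $q$, stable under $x\mapsto1/x$, whose nonzero elements have the form $ax+b/x$ with $ab\neq0$.*
3. *A cover $\Lambda(z)=\xi$ of a basic curve $Y$, where $\Lambda$ is a separable additive polynomial of degree $q/\ell>1$. Either $Y$ is rational and $X$ is ordinary of genus $q-p$, or $Y$ is elliptic and*
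$$(p,\ell,q,g)\in\{(2,4,8,6),\ (2,8,16,10),\ (2,8,32,28),\ (3,3,9,9)\}.$$
4. *A curve of type (f).*

Thus, for odd $p$, a nonclassical curve with $q>g$ has $g=q-1$, or has $p=3$ and $g=q-3$. The gap above $m$ therefore has width about $q/p$, whereas the gaps in [T1] have width less than $p^2/2$.

The case left open in [T1, Theorem 1.6] would have $p$ odd, $q>g$, and $p$-rank strictly between $0$ and $g$. By Corollary 2 **it does not occur**.

The curves (b) and (c) are known, and appear in [T2]. What is new is the completeness of the list.

The orbit counting below follows [GK] and [T1]. The configuration of Section 5 is also studied in [T3], under the hypothesis $|G|\ge900g^2$. The symmetry between the two points, the block defined by the core, and the action of the normalizer on the fixed points all appear there. Our proofs do not depend on the results of [T1]–[T3].

## 2. Tools

We use the following theorems.

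- **[GK]** If $g<m$, then $X$ is classical.
- **[HKS], [Sh]** Suppose that the point stabilizer of a finite 2-transitive group has a normal subgroup that is regular on the remaining points. Then the group has a normal subgroup that is sharply 2-transitive, or is $\mathrm{PSL}_2$, $\mathrm{PSU}_3$, a Suzuki group or a Ree group in its natural action. This formulation includes the identification of the groups of Ree type by Thompson and Bombieri.
- **Glauberman's $Z^*$-theorem [Gl]** If an involution in a Sylow 2-subgroup of $G$ is conjugate to no other element of that subgroup, then it is central modulo $O_{2'}(G)$.

We also use Dickson's list of finite subgroups of $\mathrm{PGL}_2(k)$, and the element orders and Schur multipliers of the groups just named; see [HKT, Appendix A], [GK, §2] and [At]. The nonabelian simple groups of order less than $2448$ have orders $60,168,360,504,660,1092$.

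Let $T$ be a $p$-group of automorphisms of a curve fixing a point, with lower ramification groups $T_i$. Put
$$\operatorname{sw}T=\sum_{i\ge1}(|T_i|-1).$$
A point stabilizer $J$ with Sylow $p$-subgroup $T$ has different exponent $|J|-1+\operatorname{sw}T$. The *conductor* of a nonzero character $T\to\mathbb F_p$ is the jump of the corresponding extension of degree $p$.

**Lemma 3.** *Let $T\neq1$ have first jump $j$. Let $H$ be a group of order $h$ prime to $p$ that fixes the point and normalizes $T$, and let $\chi$ be its faithful character on the cotangent line.*

1. *$j$ is the least conductor of a nonzero character of $T$, $p\nmid j$, and all jumps are congruent to $j$ modulo $p$. Hence*
$$\operatorname{sw}T=j(|T|-1)+p(p-1)c$$
*for an integer $c\geq0$. If $c=0$, there is only one jump and $T$ is elementary abelian. The number $\operatorname{sw}T-(|T|-1)$ is always even.*
2. *The leading coefficient embeds $T/T_{j+1}$ in $k$, and $H$ acts on the image by multiplication by $\chi^j$. If $j=1$, then $h$ divides $|T:T_2|-1$.*
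3. *$h\mid\operatorname{sw}T$.*
4. *If $L$ is a proper subgroup of $T$, then $(\operatorname{sw}T-\operatorname{sw}L)/|L|$ is a positive integer prime to $p$. It equals $\operatorname{sw}(T/L)$ if $L$ is normal.*
5. *If $p^{2f}$ divides $|T:T_2|$, then $p^f$ divides $\operatorname{sw}T-(|T|-1)$.*

*Proof.* For (1) and (2), see [Se, Chapter IV]. Let $\mathcal K$ be the completed function field at the point.

(3) Choose a uniformizer $\eta$ of $\mathcal K^T$ that is an $H$-eigenvector. The form $d\eta/\eta$ is $H$-invariant and has order $\operatorname{sw}T-1$ in $\mathcal K$. Hence $\chi^{\operatorname{sw}T}=1$.

(4) By transitivity of the different, $\mathcal K^L/\mathcal K^T$ has different exponent
$$|T:L|-1+(\operatorname{sw}T-\operatorname{sw}L)/|L|.$$
This is the order of the derivative of a power series, so it is not congruent to $-1$ modulo $p$.

(5) For an irreducible complex representation $\rho$ of $T$, put
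$$\epsilon(\rho)=\sum_{i\ge2}\frac{\operatorname{codim}\rho^{T_i}}{|T:T_i|}.$$
This is an integer, by the integrality of Artin conductors [Se, Chapter VI]. Decomposing the regular representation gives
$$\sum_\rho\epsilon(\rho)\dim\rho=\operatorname{sw}T-(|T|-1).$$
Twisting by the characters of $T/T_2$ preserves $\epsilon(\rho)$ and $d=\dim\rho$. A character that fixes $\rho$ occurs in $\rho\otimes\rho^*$, so there are at most $d^2$ such characters. The orbit of $\rho$ therefore has size $o$ with $od^2\ge p^{2f}$. Since $od$ is a power of $p$, it is divisible by $p^f$. Now sum over the orbits. ∎

## 3. Three cases

Call a triple $(X,G,P)$ *admissible* if $g\geq2$, the group $G\le\operatorname{Aut}(X)$ moves $P$, and the Sylow $p$-subgroup $S$ of $G_P$ satisfies $g<2m$. We begin with $G=\operatorname{Aut}(X)$. We may replace $G$ by any subgroup that contains $S$ and moves $P$.

Write
$$I=G_P=S\rtimes H,\qquad h=|H|,\qquad \Omega=GP,\qquad r=|\Omega|,$$
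$$\alpha=\operatorname{sw}S,\qquad A=\alpha-1,\qquad E=\alpha-(q-1).$$
Let $j$ be the first jump of $S$ at $P$. Write $S(Q)$ for the Sylow $p$-subgroup of $G_Q$. Since $2\le g<2m$, we have $q\ge3$ and $A\ge q-2>0$.

The Hurwitz formula for $S$ reads
$$2g=2q\,g(X/S)+E+\sum_{Q\ne P}d_Q,$$
where $d_Q$ is the different exponent. Every short orbit other than $\{P\}$ contributes at least $2m$. Since $2g<4m$, exactly one of the following holds.

- **Case I.** $X/S$ is rational, and $S$ acts freely outside $P$.
- **Case II.** $X/S$ is rational, and $S$ has exactly one further short orbit.
- **Case III.** $X/S$ is elliptic, $S$ acts freely outside $P$, and $p$ is odd.

The Hurwitz formula for $G$ reads
$$2g-2=rA+\kappa|G|,\qquad \kappa=2g(X/G)-1+\sum\frac{d_Q}{|G_Q|},\tag{3.1}$$
with one summand for each short $G$-orbit other than $\Omega$. Each summand is at least $1/2$, and it is at least $1$ if the orbit is wild.

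Suppose that $\kappa<0$. Then $X/G$ is rational, and there is at most one further short orbit $\Theta$, which is tame. Its stabilizers are cyclic, say of order $w$. If there is no such orbit, let $\Theta$ be a regular orbit and put $w=1$. Then $\kappa=-1/w$, so
$$2g-2=r\,(A-qh/w).\tag{3.2}$$

## 4. Case I

**Proposition 4.** *In Case I, $X$ is of type (a), (b) or (c).*

Replace $G$ by the subgroup generated by the conjugates of $S$. It still moves $P$, and it is generated by $p$-elements.

### 4.1. Double transitivity

Here $2g-2=A-q$, so $A>q$ and $\kappa<0$. Write $r=1+nq$. Then (3.2) gives
$$rh/w=nA+1>r,$$
so $h>w$.

The group $H$ fixes two points of the line $X/S$ and acts freely on the rest. A point of $X$ above the second fixed point has a stabilizer of order at least $h>w$, so it lies in $\Omega$. Hence $n=1+bh$ for some $b\geq0$, and $I$ acts freely outside $\Omega$.

The number of $I$-orbits on $\Theta$ is $s=r/w$. By (3.2), $s$ divides $2g-2$, which is less than $A$. But $s=(nA+1)/h>bA$. So $b=0$, and
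$$r=q+1=sw,\qquad \alpha=2g+q-1=sh.$$
Thus $S$ is regular on $\Omega\setminus\{P\}$. The stabilizer of a point of $\Theta$ is semiregular on $\Omega$.

Let $K$ be the kernel of the action on $\Omega$, and put $t=|K|$. It is a normal $p'$-subgroup of $I$, so it is cyclic and centralizes $S$. Hence it is central in $G$.

Put $Y=X/K$ and $\bar G=G/K$. Let $\alpha_Y=2g(Y)+q-1$ be the value of $\operatorname{sw}S$ on $Y$. The Hurwitz formula for $K$ gives $\alpha=t\alpha_Y$. Put
$$\rho=\frac{\alpha_Y}{q+1}=\frac{h/t}{w}.$$
Since $g<2m$, we have
$$\alpha_Y\ge q-1,\qquad t\rho<5-4/p.\tag{4.1}$$

The group $\bar G$ has no nontrivial $p'$-quotient. By [HKS] and [Sh], it is therefore sharply 2-transitive, or one of $\mathrm{PSL}_2(q)$, $\mathrm{PSU}_3(n)$, $\mathrm{Sz}(n)$, $\mathrm{Ree}(n)$.

Suppose it is sharply 2-transitive. Then $h=t$, so $\alpha_Y=s$ divides $q+1$ and $g(Y)\le 1$. If $g(Y)=0$, then $q=3$. If $g(Y)=1$, then $S$ fixes a point of an elliptic curve, so $q=3$ or $p=2$. The latter would give $\rho=1$ and $t\ge3$, contrary to (4.1). So $\bar G=\mathrm{PSL}_2(3)$.

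Fix $R\in\Omega\setminus\{P\}$ and take $H=G_{P,R}$. Let $x$ be a coordinate on $X/S$ with
$$\operatorname{div}x=\Omega-(q+1)P.$$

### 4.2. The linear groups

Let $\bar G=\mathrm{PSL}_2(q)$. Then $H$ acts irreducibly on $S$, so there is only one jump. Thus $\alpha=j(q-1)$ and $2g=(j-1)(q-1)$.

We have $(q+1)P\sim\Omega$ and $\operatorname{div}(dx)=(2g-2)P$. Applying an element of $G$ that takes $P$ to $R$, we see that $q+1$ and $2g-2$ both annihilate the class of $R-P$. Its order $\nu$ therefore divides $\gcd(q+1,j(q-1))$, and so divides $2j$.

Let $\operatorname{div}f=\nu(R-P)$, and let $1\neq\sigma\in S$. Since $p\nmid\nu$, the function $\sigma f-f$ has order exactly $j-\nu$ at $P$. It is regular elsewhere, so $\nu\ge j$. Hence $\nu\in\{j,2j\}$ and $j\mid q+1$.

Suppose that $\nu=2j$. The preceding paragraph gives a function $y$ with pole divisor $jP$, and we normalize it by $y(R)=0$. The semigroup $\langle j,q\rangle$ has $g$ gaps, so it is the Weierstrass semigroup at $P$. Thus the Riemann–Roch space of $2jP$ is spanned by $1,y,y^2$, together with $x$ when $2j=q+1$.

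The functions $f,y,x$ are $H$-eigenvectors with characters $\chi^{-2j},\chi^{-j},\chi^{-q}$. Since $h>1$, the function $x$ does not occur in $f$. So $f$ is a quadratic polynomial in $y$ that vanishes only at $R$, and hence is a multiple of $y^2$. This contradicts the minimality of $\nu$.

Therefore $\nu=j$, and $S$ acts on $y=f$ by translations by a group $W\subset k$ of order $q$. The group $H$ acts irreducibly on $W$ by scalars, so $W$ is an $\mathbb F_q$-line. Also $\prod_{\sigma\in S}\sigma y$ has the same divisor as $x^j$. After rescaling,
$$y^q-y=x^j.$$
The inequality $g<2m$ forces $j\le4$. So $X$ is of type (a) or (b).

### 4.3. The other groups

In the remaining groups $w$ is odd, because every involution fixes a point of $\Omega$. The known element orders give the following table, in which $\mu=\gcd(3,n+1)$.

| $\bar G$ | $q$ | $h/t$ | $w$ divides one of |
|---|---|---|---|
| $\mathrm{Sz}(n)$, $n=2n_0^2\ge8$ | $n^2$ | $n-1$ | $n\pm2n_0+1$ |
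| $\mathrm{Ree}(n)$, $n=3n_0^2\geq3$ | $n^3$ | $n-1$ | $(n+1)/4,\ \ n\pm3n_0+1$ |
| $\mathrm{PSU}_3(n)$, $n\ge3$ | $n^3$ | $(n^2-1)/\mu$ | $n+1,\ \ (n^2-n+1)/\mu$ |

Since $G/G'$ is a $p$-group, $K\le G'\cap Z(G)$. So $K$ is a $p'$-quotient of the Schur multiplier of $\bar G$. Thus $t=1$ in the first two rows, and $t\mid\mu$ in the third.

*Suzuki groups.* The prime divisors of $n^2+1$ are at least $5$. If $w$ is a proper divisor of $n\pm2n_0+1$, then $\rho=7$ for $n=8$, and $\rho\ge5\cdot31/41$ for $n\geq32$. Both contradict $\rho<3$. The value $w=n+2n_0+1$ gives $\alpha_Y<q-1$. Hence $w=n-2n_0+1$ and $g=n_0(n-1)<m$. By [GK], $X$ is classical.

*Ree groups.* Here $\rho<11/3$. Let $n\ge27$. If $w\mid(n+1)/4$, then $\rho\ge26/7$. The prime divisors of $n^2-n+1$ are at least $7$, so a proper divisor of $n\pm3n_0+1$ gives $\rho\ge7\cdot26/37$. Both values are too large.

Thus $w=n\pm3n_0+1$. This also holds for $n=3$, where $w\in\{1,7\}$. The plus sign gives $\alpha_Y<q-1$. The minus sign gives $g=\frac32n_0(n-1)(n+n_0+1)<m$, so $X$ is classical.

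*Unitary groups.* Suppose first that $w\mid n+1$. Then
$$\rho=\frac{n+1}{w}\cdot\frac{n-1}{\mu}<5-\frac4p .$$
As $w$ is odd, this leaves only $(n,w)=(5,3)$ and $(8,9)$. We apply Lemma 3 on $Y$, where we denote the first jump by $j_Y$.

- For $(5,3)$, we have $\alpha_Y=336\equiv-j_Y\pmod5$. So $j_Y\ge4$ and $\alpha_Y\ge4\cdot124$, a contradiction.
- For $(8,9)$, we have $\alpha_Y=1197<3\cdot511$, so $j_Y=1$. Then $|S:S_2|\equiv1\pmod{21}$, so $2^6$ divides $|S:S_2|$. By Lemma 3(5), $8$ divides $1197-511=686$, a contradiction.

So $w$ divides $(n^2-n+1)/\mu$. The prime divisors of this number are at least $7$, so a proper divisor gives $\rho>5$. Hence $w=(n^2-n+1)/\mu$ and $g(Y)=n(n-1)/2$. By [GK], $Y$ is classical. If $t=1$, we are done.

If $t=3$, then $p\neq3$, and $p\ne2$ by (4.1). Since $S$ is nonabelian, $Y$ is Hermitian, and by its genus it is $v^n+v=u^{n+1}$. The image of $\Omega$ is the set of fixed points of its Sylow $p$-subgroups, namely $Y(\mathbb F_{n^2})$. We may take the image of $P$ to be the point at infinity.

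The group $K$ acts faithfully on $x$ by scalars, so $k(X)=k(Y)(x)$. Comparing divisors, $x^3$ is a constant multiple of $u^{n^2}-u$. This is type (c). ∎

## 5. Case II

**Proposition 5.** *In Case II, $X$ is of type (d) or (e).*

Let $\Delta$ be the second short $S$-orbit, and fix $R\in\Delta$. Put
$$\ell=|\Delta|,\qquad L=S_R,\qquad e=|L|=q/\ell.$$
Let $\beta=\operatorname{sw}L$, computed at $R$, and put $B=\beta-1$. The Hurwitz formula for $S$ gives
$$2g-2=A+\ell B.\tag{5.1}$$

If $R\notin\Omega$, then the orbit of $R$ gives $\kappa|G|\ge|GR|\,B\ge\ell B$ in (3.1). This forces $A\ge rA$, which is false. So $\Delta\subset\Omega$.

Suppose that $\ell=1$. Then $S(R)=S$. An element taking $P$ to $R$ normalizes $S$, and therefore interchanges its two fixed points. After scaling the coordinate on $X/S$, we obtain type (d).

**From now on, $\ell>1$.**

### 5.1. Numerical relations

For $Q\in\Omega$, let $\Delta(Q)$ be the second short orbit of $S(Q)$. For distinct $Q,Q'\in\Omega$, the relation $Q'\in\Delta(Q)$ says that $S(Q)\cap S(Q')\ne1$, so it is symmetric. The group $G$ is transitive on such ordered pairs. Hence some element interchanges $P$ and $R$, and $L=S(P)\cap S(R)$ has the same jumps and the same value of $\operatorname{sw}$ at both points.

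In particular $B<A$. Since $r\geq\ell+1$, we get $2g-2<rA$, so (3.2) holds.

The group $H$ fixes the images of $P$ and $\Delta$ on the line $X/S$. So $I$ acts freely outside $\{P\}\cup\Delta$. Therefore
$$r=1+\ell+bqh$$
for some $b\geq0$, and $s=r/w$ is an integer. Put $N=wA-qh$. Equations (3.2) and (5.1) give
$$sN=A+\ell B,\qquad s=bA+a,\qquad\text{where } a=\frac{\alpha-\beta}{eh}.\tag{5.2}$$
Thus $N$ and $a$ are positive integers. By Lemma 3(4), $p\nmid a$.

**Lemma 6.** *At $P$ and at $R$, every nonzero character $L\to\mathbb F_p$ has conductor at most $2$, and the first jump of $L$ is $1$. In particular $j=1$.*

*Proof.* By (5.1), $2g=\alpha+\ell\beta-\ell+1$.

Suppose a character has conductor at least $3$. Lemma 3(4), applied to its kernel, gives
$$\beta\ge \frac ep-1+\frac ep\cdot3(p-1)=e-1+2e\Big(1-\frac1p\Big).$$
Then $2g\ge2(q-\ell)+2m\ge4m$, a contradiction.

Suppose the first jump of $L$ is $2$. Then $j\equiv2\pmod p$, so $\alpha\ge2(q-1)$ and $\beta\ge2(e-1)$. This gives $2g\ge4q-3\ell-1\ge4m$, again a contradiction. ∎

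### 5.2. Normality of $L$

**Lemma 7.** *$L$ is normal in $S$.*

*Proof.* Suppose not, and let $D$ be the core of $L$ in $S$.

Suppose that $D\ne1$. Its fixed set is $\Omega_0=\{P\}\cup\Delta$, and $\Omega_0=\{Q\}\cup\Delta(Q)$ for every $Q\in\Omega_0$. The group $D$ consists of all $p$-elements of $G$ that fix $\Omega_0$ pointwise. So $S(R)$ normalizes $D$, and $N_G(D)$ moves $P$. By the Hurwitz formula,
$$2\le |S/D|-\ell\le g(X/D)\le g/|D|.$$
Hence $X/D$ and $N_G(D)/D$ give an admissible triple in Case II that is again a counterexample.

We may thus assume that $D=1$. Then $S$ is nonabelian and $\ell\ge p^2$. Moreover, for every $Q\in\Omega$, the centre $Z_Q=Z(S(Q))$ acts freely outside $Q$.

**Step 1: the centralizer of $L$.** Let $F$ be the fixed set of $L$, and put $C=C_G(L)$. The group $N_S(L)/L$, of order $\ell'>1$, is regular on $F\setminus\{P\}$.

For each $Q\in F$ we have $Z_Q\le C$. So a $C$-orbit in $F$ has size congruent to $1$ modulo $p$ if it contains $Q$, and to $0$ if it does not. It follows that $C$ is transitive on $F$.

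By Lemmas 6 and 3(2), $C_P$ is a $p$-group. Hence $C/Z(L)$ is a Frobenius group on $F$. Since $Z(L)$ is a central $p$-subgroup of $C$, the Frobenius kernel lifts to the subgroup $M_1=O_{p'}(C)$, which is regular on $F$.

The group $N_S(L)$ is transitive on $M_1\setminus\{1\}$. So $M_1$ is elementary abelian, and $\ell'+1$ is a prime power. The abelian group $Z_P$ acts freely on $M_1\setminus\{1\}$, so it is cyclic.

Choose $H$ inside $G_{P,R}$; it then normalizes $L$. An element of $C$ takes $P$ to $R$, so the leading-coefficient maps $L\to k$ at these points agree for suitable uniformizers. By Lemma 3(2), $H$ has the same character $\chi$ at $P$ and at $R$. A coordinate on $X/S$ with divisor $e\Delta-qP$ is an $H$-eigenvector, so $\chi^{-q}=\chi^e$. Therefore
$$h\mid\ell+1.\tag{5.3}$$

**Step 2: $b=0$.** Suppose that $b\ge1$. By (5.2),
$$(Nb-1)A+Na=\ell B.$$
If $Nb=1$, then $p\mid a$, which is false. So $Nb\ge2$.

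Since $S$ is nonabelian, $E\ge p(p-1)$, and so $A\ge q$. Also $NbA<2g-2<4m$. It follows that
$$p\text{ is odd},\qquad N\le3,\qquad q+4\le A<2q.$$
From $wA=qh+N$ we get $w<h<2w$, and hence $h\ge3$.

By Lemma 3(3), $h$ divides $w\alpha-qh=w+N$. As $w+N<2h$, we have $w+N=h$. Thus $w\alpha=h(q+1)$, and
$$wE=Nq+2h-N=N(q+1)+2w.\tag{5.4}$$

By (5.3), the order of $p$ modulo $h$ is an even number $2f$, and $h\mid p^f+1$. By Lemma 3(2), $p^{2f}$ divides $|S:S_2|$. By Lemma 3(5), $p^f\mid E$. So (5.4) gives $p^f\mid2h-N$. This leaves only
$$(h,N)=(p^f+1,\,2)\quad\text{or}\quad\big((p^f+1)/2,\,1\big).$$
In both cases (5.4) becomes
$$E=2+\frac{2(q+1)}{p^f-1}.$$
Since $E$ is even, $p^f-1$ divides $q+1$. It therefore divides $p^i+1$ for some $0\leq i<f$, which forces $p^f=3$. Then $h=2w$, a contradiction.

So $b=0$. Thus $G$ is 2-transitive on $\Omega=\{P\}\cup\Delta$, and $s=a$ divides $\ell+1$.

**Step 3: $p$ odd.** The number $hs=(\alpha-\beta)/e$ is divisible by $p-1$, and it divides $(\ell+1)^2$. So $p-1\mid4$. Also $\ell'+1$ is a power of $2$. Hence $p=\ell'=3$ and $|Z_P|=3$, and $\langle Z_P,Z_R\rangle=M_1Z_P\cong A_4$. By double transitivity, any two of the groups $Z_Q$ generate $A_4$.

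Fix a generator $z$ of $Z_P$. For $Q\ne P$, let $z_Q$ be the unique generator of $Z_Q$ such that $zz_Q$ is an involution. For distinct $Q,Q'\neq P$, one of $z_Qz_{Q'}$ and $z_Q^{-1}z_{Q'}$ is an involution.

In the first case, $z,z_Q,z_{Q'}$ satisfy Carmichael's presentation [CM, §6.3]
$$A_5=\langle x_1,x_2,x_3\mid x_i^3=(x_ix_{i'})^2=1,\ i\ne i'\rangle.$$
So they generate $A_5$. All its subgroups of order $3$ are conjugate to $Z_P$, and two of them generate $A_5$. This is a contradiction.

So the second case always holds, which says that the involutions $zz_Q$ commute. They generate a 2-group that is normalized by $S$ and moves $P$. This group is therefore transitive on $\Omega$. So $\ell+1$ is a power of $2$, which is impossible for a power $\ell\ge9$ of $3$.

**Step 4: $p=2$.** Since $r$ is odd, $S$ is a Sylow 2-subgroup of $G$. Let $z$ be the unique involution in $Z_P$. Its only fixed point is $P$. So an element conjugating $z$ into $S$ lies in $I$, and hence centralizes $z$. As $z$ is not central in $G$, the $Z^*$-theorem gives $O=O_{2'}(G)\ne1$.

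The group $O_P$ is normal in $I$, so it centralizes $S$. By Lemma 3(2) it is trivial. Hence $O$ is regular on $\Omega$ and elementary abelian, and $S$ acts faithfully on it.

Since $S$ is nonabelian, $\ell+1$ is not prime. The only proper prime power of the form $2^i+1$ is $9$. Thus $\ell=8$, $e=2$, and $S$ is the semidihedral Sylow 2-subgroup of $\mathrm{GL}_2(3)$.

Now $\beta=1$, and $h=1$ by Lemma 3(2) applied to $L$. The group $S_2=S_3$ contains the Frattini subgroup of $S$, which has order $4$. So $\alpha\ge21$ and $s=(\alpha-1)/2\ge10$. This contradicts $s\mid9$. ∎

### 5.3. The structure of the cover

By Lemma 7 and symmetry, $S(P)$ and $S(R)$ both normalize $L$. Replace $G$ by $\langle S(P),S(R)\rangle$. Then $L\lhd G$, and $G$ is 2-transitive on $\Omega=\{P\}\cup\Delta$, the fixed set of $L$. In particular $b=0$.

Put $Y=X/L$ and $V=\operatorname{Hom}(L,\mathbb F_p)$. Let $Q\in\Omega$, and let $\pi$ be a uniformizer of $Y$ below $Q$. Artin–Schreier theory embeds $V$ in $k((\pi))/\wp k((\pi))$, compatibly with the action of $G_Q$. By Lemma 6, its elements have reduced representatives
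$$c_2\pi^{-2}+c_1\pi^{-1},$$
with $c_2=0$ if $p=2$.

Let $V_Q$ be the subspace defined by $c_2=0$. It is nonzero by Lemma 6. An element of $G_Q$ sending $\pi$ to $\lambda\pi+\cdots$ acts on $V_Q$ by multiplying $c_1$ by $\lambda^{-1}$. It acts on $V/V_Q$ by multiplying $c_2$ by $\lambda^{-2}$. In particular, $S(Q)$ acts trivially on both spaces.

**Lemma 8.** *Let $V'\subset V$ be a $G$-submodule with $V'\cap V_P\ne0$. Then $V'\cap V_P$ contains a nonzero $G$-fixed vector.*

*Proof.* Put $V'_Q=V'\cap V_Q$. The space $V'_P\cap V'_R$ is fixed by $G$, so suppose that it is zero. Then $p$ is odd. By double transitivity, the spaces $V'_Q$ meet pairwise in zero. The space $W=V'_P\oplus V'_R$ is $G$-stable.

Take $z\in S\setminus L$. Since $zR\ne R$, the element $z$ fixes no nonzero vector of $V'_R$. So $z-1:V'_R\to V'_P$ is an isomorphism, and we use it to identify the two spaces. Choose $z'\in S(R)$ with $z'zR=P$. On $W$ we have
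$$z=\begin{pmatrix}1&1\\0&1\end{pmatrix},\qquad z'=\begin{pmatrix}1&0\\ \psi&1\end{pmatrix}$$
for some linear map $\psi$. The equality $z'zV'_R=V'_P$ forces $\psi=-1$.

Consequently $\iota=(zz'z)^2$ acts as $-1$ on $W$. It preserves $V'_P$, so it fixes $P$. Its action on $V'_P$ gives $\lambda^{-1}=-1$. Its action on $V'_R$, which embeds in $V/V_P$, gives $\lambda^{-2}=-1$. This is impossible for odd $p$. ∎

*Proof of Proposition 5.* By Lemma 8, $H$ fixes a nonzero vector of $V_P$. Since $H$ acts faithfully on the cotangent line of $Y$, we get $h=1$.

Thus $G/L$ is sharply 2-transitive on $\Omega$, with point stabilizer $U=S/L$. By Schur–Zassenhaus, the preimage of its regular normal subgroup is $L\rtimes M$, with $|M|=\ell+1$.

As $L$ acts trivially on $V$, the space $V'=[V,M]$ is a $G$-submodule. It has no nonzero $M$-fixed vector, so Lemma 8 gives $V'\cap V_P=0$. Then $S$ acts trivially on $V'$, and hence so does $G$. Therefore $V'=0$.

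So the $p'$-group $M$ acts trivially on the Frattini quotient of $L$, and hence on $L$. It follows that $M\lhd G$ and $G=M\rtimes S$.

Put $X_0=X/M$. It is an $S$-cover of $X/G\cong\mathbb P^1$, branched only below $P$, and it factors through $Y/M$. Since $L\cap M=1$, we have $k(X)=k(Y)k(X_0)$.

It remains to identify $Y$. The group $U$ acts freely outside one point of $Y$, with rational quotient. By Lemma 3(4) and (5.2),
$$2g(Y)+\ell-1=\operatorname{sw}U=s,\qquad s\mid\ell+1 .$$
So $g(Y)\leq1$.

If $g(Y)=0$, then $\ell=p\in\{2,3\}$. In a suitable coordinate, $\Omega$ becomes $\mathbb P^1(\mathbb F_p)$ and $MU=\mathrm{PSL}_2(p)$. Up to a change of coordinate, these are the first two basic actions.

If $g(Y)=1$, then $w=1$. So $M$ acts freely on $Y$, that is, by translations. By Deuring–Shafarevich applied to $U$, the curve $Y$ is supersingular. The automorphism groups of elliptic curves then give $p=2$ and $U\le Q_8$, or $p=3$ and $U=C_3$. In each of these characteristics there is only one supersingular elliptic curve, so $Y/M\cong Y$. These are the remaining basic actions. Thus $X$ is of type (e). ∎

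## 6. Case III

**Proposition 9.** *In Case III, $X$ is of type (a) or (f).*

Here $2g-2=q+A$, so $\alpha<3q-4q/p-1$. Hence $j\le2$, and $j=1$ if $p=3$. The cyclic group $H$ acts faithfully on the elliptic curve $X/S$ and fixes a point, so $h\in\{1,2,3,4,6\}$.

Write $r=1+nq$. Then $S$ is a Sylow $p$-subgroup of $G$, and $N_G(S)=I$. We take $G$ minimal. Thus every proper subgroup of order divisible by $q$ has a normal Sylow $p$-subgroup. We use the following consequence.

$(*)$ *If $S$ is abelian and $G$ is solvable, then $G=M\rtimes S$ with $|M|$ a prime power, so $r$ is a prime power. If also $j=1$, then $h=1$ and $M$ is elementary abelian of order $r$.*

Indeed, $G$ has $p$-length one, so $O_{p'}(G)S\lhd G$. Hence $S$ does not centralize $O_{p'}(G)$. So it acts nontrivially on some $S$-invariant Sylow subgroup $M$ of $O_{p'}(G)$, and $G=MS$ by minimality. Then $H=C_M(S)$. If $j=1$, this group is trivial by Lemma 3(2), and minimality makes $M$ elementary abelian.

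If $\kappa\ge0$, then (3.1) gives $nA\le1$. This means
$$q=g=3,\qquad r=4,\qquad\kappa=0.\tag{6.1}$$
In this case $h\mid\alpha=2$, so $|G|\le24$ and $G$ is solvable.

In §§6.1–6.3 we assume that $\kappa<0$. Put $N=wA-qh$. Equation (3.2) becomes $nN=h+w$. With $c$ as in Lemma 3(1), we obtain
$$(wj-h)(q-1)+wp(p-1)c=h+w+N\le2(h+w).\tag{6.2}$$

### 6.1. There is only one jump

Suppose that $c>0$. If $wj\ge h$, then (6.2) gives $p(p-1)\le2(j+1)$, which is impossible. So $wj<h$.

By Lemma 3(3), $h\mid w+N$. Since $N\le h+w$, we have $N=h-w$ or $N=2h-w$. Correspondingly, $\alpha=h(q+1)/w$ or $\alpha=h(q+2)/w$. The bound on $\alpha$ gives $h/w<3-4/p$. Thus
$$h/w\in\{2,\ 3/2,\ 4/3,\ 6/5\},\qquad j=1.$$
By Lemma 3(1), $\alpha\equiv-1\pmod p$ and $p-1\mid\alpha$.

If $N=2h-w$, then $N\mid h+w$ forces $h=2w$. So $\alpha=2(q+2)$ and $p=5$. But then $4\nmid\alpha$, a contradiction.

If $N=h-w$, then $h/w\equiv-1\pmod p$. The four ratios give $p=3,5,7,11$ respectively. The first violates $h/w<3-4/p$. In the second, $\alpha=3(q+1)/2$ is odd. In the last two, $\alpha$ is not an integer.

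Hence $c=0$, and $S$ is elementary abelian.

### 6.2. The jump is not 2

Suppose that $j=2$. Then $p\ge5$ and $2g+2=3q+1$.

Suppose first that $h$ is even. The involution in $H$ centralizes $S$ by Lemma 3(2), and it has four fixed points on $X/S$. It therefore fixes $P$ and three regular $S$-orbits pointwise. Having $2g+2$ fixed points, it is the hyperelliptic involution.

By Dickson's list, $G$ induces $\mathrm{PSL}_2(q)$ or $\mathrm{PGL}_2(q)$ on the quotient line. These groups have one orbit of length $q+1$, and all their other orbits have length at least $q(q-1)$. So they cannot preserve the set of $3q+1$ branch points.

Suppose now that $h$ is odd. Then (6.2), together with $N\mid h+w$ and $h\mid2(q-1)$, leaves only
$$(h,w,q,r)=(1,1,5,6)\quad\text{or}\quad(3,2,7,36).$$
So $|G|=30$ or $756$, and $G$ is solvable. This contradicts $(*)$.

### 6.3. Jump 1

Now $g=q$, $A=q-2$ and $h\mid q-1$. By (6.2), $w>h$ and $(w-h)(q-3)\le4h$. So $q\le4h+3$. Moreover,
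$$w=\frac{h(nq+1)}{n(q-2)-1},$$
which implies that $n(q-2)-1$ divides $2h(q-1)$. The complete list of solutions is as follows.

| $h$ | $(q,r,w)$ |
|---|---|
| 1 | (3,7,7), (3,10,5), (3,16,4), (5,6,3), (5,16,2), (7,8,2) |
| 2 | (3,7,14), (3,10,10), (3,16,8), (3,28,7), (5,6,6), (5,16,4), (7,8,4), (7,36,3), (11,12,3) |
| 3 | (7,8,6), (7,15,5) |
| 4 | (5,6,12), (5,16,8), (5,56,7), (13,40,5) |
| 6 | (7,8,12), (7,15,10), (7,36,9) |

Suppose that $G$ is not solvable. Then $|G|=qhr$ is divisible by the order of a nonabelian simple group. This leaves three possibilities.

- $(|G|,w)$ is $(60,10)$, $(60,6)$, $(120,12)$, $(168,6)$ or $(336,12)$. A cyclic subgroup of order $w$ then gives an element of order $6$ or $10$ in $A_5$ or $\mathrm{PSL}_2(7)$. There is no such element.
- $q=3$ and $G=\mathrm{PSL}_2(7)$. The subgroup $A_4$ contradicts minimality.
- $q=7$, $r=36$ and $|G|\in\{504,1512\}$. The number of Sylow 7-subgroups of a composition factor divides $36$. So the nonabelian factor is $\mathrm{PSL}_2(8)$. The preimage of its subgroup $C_2^3\rtimes C_7$ contradicts minimality.

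So $G$ is solvable. By $(*)$, $h=1$, and an elementary abelian group of order $r$ contains an element of order $w$. Hence $(q,r,w)$ is $(3,7,7)$, $(5,16,2)$ or $(7,8,2)$.

### 6.4. Equations

In these three cases and in (6.1), we have $G=M\rtimes S$, $q=p$ and $X/G\cong\mathbb P^1$. The cover $X/M\to X/G$ has one branch point, with jump $1$. So $X/M$ is a line on which $S$ is generated by $x\mapsto x+1$.

When $\kappa<0$, the cover $X\to X/M$ is branched over one $S$-orbit of finite points. We may take this orbit to be $\mathbb F_p$.

- **$(3,7,7)$.** The cover is cyclic of degree $7$, and $S$ acts nontrivially on $M$. So the Kummer exponents are $1,2,4$, and $X$ is the Klein quartic. In characteristic $3$ this is the Hermitian quartic [El].
- **$(5,16,2)$.** The Kummer group is the whole 4-dimensional space of even subsets of $\mathbb F_5$. It is spanned by the translates of $\{0,-1\}$.
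- **$(7,8,2)$.** The Kummer group is a translation-invariant 3-dimensional space of even subsets of $\mathbb F_7$. There are two such spaces, corresponding to the two cubic factors of the seventh cyclotomic polynomial over $\mathbb F_2$. They are interchanged by $x\mapsto-x$, and one is spanned by the translates of $\{0,1,2,4\}$.

In case (6.1), $M=C_2^2$. Since $\kappa=0$, the cover $X\to X/M$ is branched over two $S$-orbits of finite points. The group $S$ permutes the three involutions of $M$ cyclically. So each involution generates the inertia group over exactly one point of each orbit.

After a translation, the two points belonging to one involution are the roots of $x^2-c$. They lie in different $S$-orbits exactly when $c\ne0,1$. The three quadratic subcovers are then given by the translates of $(x^2-c)((x+1)^2-c)$. This proves Proposition 9. ∎

## 7. Completion of the proofs

**Proof of Theorem 1.** Propositions 4, 5 and 9 give the list. The genus formulas follow from the Hurwitz formula. We now check the converse.

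(b) The translations of $y$ by $\mathbb F_q$ fix the point at infinity. The automorphism $(x,y)\mapsto(xy^{-(q+1)/d},-1/y)$ moves it.

(c) On the Hermitian curve, an automorphism multiplies $u^{n^2}-u$ by a function with divisor $(n^3+1)(P-P')$, where $P$ and $P'$ are $\mathbb F_{n^2}$-points. This function is a cube, since $(n+1)(P-P')$ is principal and $3\mid n^2-n+1$. So every automorphism lifts to $X$. The assertion follows because the cover is totally ramified at these points.

(d) The lift of $x\mapsto1/x$ interchanges the two fixed points.

(e) The compositum is Galois over $Y/MU$, of degree $(\ell+1)q$. The $p$-cover $X_0$ is totally ramified over $\infty$, because $\mathbb P^1$ has no nontrivial connected étale cover. The cover $X\to X_0$ is unramified there. So the fibre over $\infty$ is an orbit of $\ell+1$ points, with stabilizers of order $q$.

(f) The field is Galois over $k(x^p-x)$, and it is unramified over $k(x)$ at $x=\infty$. So the points over $\infty$ form an orbit of size $4$, $16$ or $8$, with stabilizers of order $p$. ∎

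**Proof of Corollary 2.** The hypothesis implies $g<2m$, so Theorem 1 applies. Among the nonclassical curves of types (b) and (c), only those with $d=3$ have $g\le q$.

In Case II, put $E'=\beta-(e-1)$. This number is even and at most $E$. By (5.1),
$$2g=2(q-\ell)+E+\ell E'.$$
So $g\le q$ forces $E'=0$. Thus $L$ is elementary abelian, and all its nonzero characters have conductor $1$ at $P$ and $R$. For $\ell=1$, Artin–Schreier theory now gives item 2.

Let $\ell>1$. The $L$-cover $X_0\to Y/M$ is branched only at the point $O$ above $\infty$, with conductor $1$. The curve $Y/M$ has $p$-rank zero. So an Artin–Schreier class on it that is unramified outside $O$ is determined by its local class at $O$.

The function $\xi$ on $Y/M$ is regular outside $O$. If $Y$ is rational, it has a simple pole at $O$. If $Y$ is elliptic, it has a pole of order $p$ and $d\xi$ is holomorphic, so its polar part is a multiple of $\pi^{-p}$. In both cases, the scalar multiples of $\xi$ give all local classes of conductor $1$.

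Hence $k(X)=k(Y)(\wp^{-1}(W\xi))$ for an additive group $W\subset k$ of order $e$. By the Hurwitz formula, $k(\xi,\wp^{-1}(W\xi))$ is rational, and its Galois group over $k(\xi)$ acts by translations. It therefore has the form $k(z)$ with $\Lambda(z)=\xi$.

Conversely, $U$ acts on $\xi$ by translations, and these lift to $z$. So every equation $\Lambda(z)=\xi$ defines a curve of type (e). Its genus is
$$g=q-\ell+e\,g(Y).$$
For elliptic $Y$, the hypothesis of the corollary therefore says $e<\ell$ when $p=2$, and $e\le\ell$ when $p=3$. This gives the four listed quadruples. The assertions about $p$-ranks follow from Deuring–Shafarevich. ∎

For $p=2$, Corollary 2 covers the whole range of Theorem 1. For odd $p$, the following variant of the Katz–Gabber construction [Ka] produces all curves of type (d).

**Proposition 10.** *Let $p$ be odd, and let $\Gamma$ be the Galois group of the maximal $p$-extension of $k((1/x))$. A continuous surjection $\psi:\Gamma\to S$, together with an automorphism $\theta$ of $S$ satisfying $\theta^2=1$, defines a cover of type (d). Its local extension at $\infty$ is given by $\psi$, and its genus is $\operatorname{sw}S$. Every cover of type (d) arises in this way.*

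*Proof.* Let $\Pi$ be the maximal pro-$p$ quotient of $\pi_1(\mathbb G_m)$. Since $p$ is odd, $x\mapsto1/x$ lifts to an involution $\tau$ of the corresponding extension of $k(x)$. A place above $\infty$ and its image under $\tau$ give a homomorphism $\Gamma*\Gamma\to\Pi$ from the free pro-$p$ product.

The group $H^1(\Pi,\mathbb F_p)=k[x^{\pm1}]/\wp k[x^{\pm1}]$ is the direct sum of the two local groups, and $H^2(\Pi,\mathbb F_p)=0$. So this homomorphism is an isomorphism, and $\tau$ interchanges the two factors.

Covers of type (d) correspond to quotients of $\Pi$ with $\tau$-stable kernel onto which each factor surjects. These are exactly the maps $(\psi,\theta\psi)$. The genus follows from (5.1) with $\ell=1$ and $A=B$. ∎

**Sharpness.** For $p\ge5$, Theorem 1 fails if equality is allowed. The curve
$$y^p-y=\frac1{x^3-1}$$
is ordinary of genus $2(p-1)$. Its deck group has three fixed points, which are permuted cyclically by $x\mapsto\zeta_3x$. By Corollary 2, this group is the full wild inertia group at each of them. So $q=p=\frac{p}{2(p-1)}g$, and none of (a)–(f) holds.
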